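\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\HT}{\hat\tau_{\mathrm{HT}}}

\title{Design-Based Inference from a Few Draws of an\\ Unknown (Quasi-)Experimental Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Design-based standard errors take the distribution of treatment assignments as an input. In quasi-experiments this distribution is seldom known, but the researcher can often see other draws from it, such as the weather in other years. We determine how many draws can replace knowledge of the design, allowing for unknown dependence across units, interference, and heterogeneous effects. Not knowing the marginal assignment probabilities has a sharp logarithmic price. With effective sample size $n$, $(1+\epsilon)\log n/(2\kappa)$ draws suffice to reproduce the infeasible Horvitz--Thompson estimator, whereas with $(1-\epsilon)\log n/(2\kappa)$ draws every estimator has a polynomially slower worst-case rate. The constant $\kappa$ depends only on overlap. Not knowing the dependence is much cheaper. Any diverging number of additional draws reproduces the connected components variance estimator of Klosin and Roth, without estimating any joint probability. Under asymptotic normality, known marginals and a fixed number $r$ of draws give a valid Student interval with $r$ degrees of freedom, and in the balanced binary-treatment problem no valid procedure improves on its worst-case expected length under local constant effects.
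\end{abstract}

\section{Introduction}

Design-based inference holds the potential outcomes fixed and relies only on the distribution of treatment assignments, known as the \emph{design}. Its appeal is that it needs no model for the outcomes. When the design is known, the Horvitz--Thompson estimator is unbiased, and its variance can be estimated conservatively even if assignments are dependent and treatments spill over \citep{AS,HMS}. \citet{KR} give a particularly simple variance estimator, the connected components (CC) estimator, which carries the familiar properties of Neyman's estimator over to complicated designs. These methods take as inputs the probability that each potential outcome is observed and the probability that each pair is observed together.

In a quasi-experiment, however, nobody supplies these probabilities. It may be credible that rain on election day is unrelated to potential turnout, but the chance of rain differs across counties and its spatial dependence is hard to model. What the researcher does have is a short record of other realizations of the same process. Such records are used to test sharp null hypotheses \citep{Cooperman}, and counterfactual shocks play a central role in \citet{BH}. A similar problem arises when an assignment mechanism can be run but not solved. \citet{KR} use five million simulated assignments in one application, and \citet{GD} find that simulation noise in joint probabilities can badly inflate variance estimates even with very many simulations.

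How many draws from an unknown design does it take to do as well as a researcher who knows it? One might expect dependence to be the obstacle, since there are far more pairs than units. We show that the opposite is true. The marginal probabilities require a logarithmic number of draws, with a sharp constant. The dependence can be handled with a number of draws that grows arbitrarily slowly, or not at all.

We work in the framework of \citet{KR}, which Section~\ref{sec:setup} reviews, and measure precision by an effective sample size $n$ that accounts for dependence. Section~\ref{sec:est} concerns point estimation. We characterize the minimax error for every number of draws and every $n$, up to a universal constant (Proposition~\ref{prop:minimax}). We then establish a phase transition at $\log n/(2\kappa)$ draws (Proposition~\ref{prop:threshold}). Above it, a feasible estimator differs from the Horvitz--Thompson estimator by $o_p(n^{-1/2})$, whatever the dependence. Below it, root-$n$ inference is impossible even for independently assigned clusters. When overlap is weak, the usual simulation weights need about four to eight times as many draws as the optimal ones (Proposition~\ref{prop:kappa}).

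Section~\ref{sec:se} concerns standard errors. We first give a placebo standard error that is non-negative, uses no joint probabilities, and applies even when the joint unobservability graph is connected (Proposition~\ref{prop:placebo}). We next show that entrywise products of draws recover the CC estimator itself to first order (Proposition~\ref{prop:cc}). Thus the full known-design interval can be reproduced above the threshold and cannot be reproduced below it. Finally, we find the exact price of unknown dependence when the number of draws is fixed: it is the price of using Student's distribution in place of the normal (Proposition~\ref{prop:student}).

\paragraph{Related Literature.} Besides the papers above, \citet{CI} and \citet{PW} construct variance estimators for general known designs. Our placebo estimator is a close relative of the imputation estimator of \citet{CI}. \citet{RR} and \citet{HSG} study design-based inference with unknown propensities, through sensitivity analysis and propensity score modeling respectively. The closest work on auxiliary draws is \citet{Fattorini}, who estimates inclusion probabilities by replicating the sampling scheme and bounds the resulting error. We show that his weights need the optimal order of draws, with a suboptimal constant.

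Our analysis of the marginals borrows from work on independent observations. Polynomial approximation of inverse probabilities appears in \citet{WY} and \citet{LW}, and biases or bounds that shrink rapidly with the length of a panel appear in \citet{CFHN} and \citet{BDPW}. The lower bound in Proposition~\ref{prop:minimax} is the duality argument of \citet{PolyWu}, specialized to our problem, and our use of the three-circles theorem also follows their approach. Student intervals based on a few independent estimates are familiar from \citet{IM}, but there each estimate has its own outcome data. To our knowledge, the sharp threshold under arbitrary dependence, the recovery of quadratic variance estimators without joint probabilities, and the optimality of the Student interval in this setting are new.

\section{Set-up\label{sec:setup}}

There are $K$ items with fixed attributes $Y_k$, and the target is $\tau=K^{-1}\sum_kY_k$. A random vector $W\in\{0,1\}^K$ determines which attributes are observed. In causal settings, $k=(i,d)$ indexes a unit and an exposure level, $Y_k$ is a weighted potential outcome, and $W_k=1\{D_i=d\}$. Write $\pi_k=P(W_k=1)$ and $\pi_{kk'}=P(W_k=W_{k'}=1)$. A researcher who knew the design could compute
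\[
\HT=\frac1K\sum_k\hat Y_k,\qquad \hat Y_k=\frac{W_kY_k}{\pi_k}.
\]
Its variance is $K^{-2}Y'VY$, where $V$ has entries $v_{kk'}=\pi_{kk'}/(\pi_k\pi_{k'})-1$.

We suppose instead that the design is unknown. The researcher observes $W$, the $Y_k$ with $W_k=1$, and \emph{auxiliary draws}. These are independent copies of $W$, for which no outcomes are recorded. She also knows an overlap interval $I=[\eta,\bar\eta]$ containing every $\pi_k$, with $0<\eta<\bar\eta\le1$ and $\eta\le1/2$.

Let $R$ be the correlation matrix of $W$, treating a constant coordinate as uncorrelated with the others. Define
\[
L=\|R\|_{op},\qquad n=K/L .
\]
We call $n$ the effective sample size. For independent clusters of equal size, it is the number of clusters. Since $\|V\|_{op}\le L/\eta$, the rate $s_K=\|V\|_{op}/K$ in \citet{KR} is at most $1/(\eta n)$, and it is of order $1/n$ when $\bar\eta<1$. None of our asymptotic procedures requires knowing $L$. Throughout, $\|a\|^2=K^{-1}\sum_ka_k^2$, $|a|$ is the Euclidean norm, and $\circ$ is the entrywise product.

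\begin{example}[Binary treatment]\label{ex:binary}
Let $D_i\in\{0,1\}$ indicate rain in county $i=1,\ldots,N$. With $Y_{(i,1)}=2Y_i(1)$ and $Y_{(i,0)}=-2Y_i(0)$, $\tau$ is the average treatment effect. Here $I=[\eta,1-\eta]$ and $n=N/\|\mathrm{Corr}(D)\|_{op}$. The auxiliary draws could be rainfall on the same date in later years, which cannot have affected the outcome.
\end{example}

\begin{example}[Interference]
Let $D_i$ be an exposure determined by the treatments of $i$ and of its neighbors, or by the treated sites near $i$. Applying the known exposure mapping to another run of the assignment mechanism gives an auxiliary draw of $W$.
\end{example}

\section{Proposed estimator and its properties\label{sec:est}}

Given $m$ auxiliary draws $W^1,\ldots,W^m$, let $X_k=\sum_\ell W_k^\ell$. For a function $g$ on $\{0,\ldots,m\}$, consider
\[
\hat\tau_g=\frac1K\sum_kW_k\,g(X_k)\,Y_k .
\]
The weights of \citet{Fattorini} are $g(j)=(m+1)/(j+1)$. All the weights are computed from the same draws, so their errors are dependent, and the higher-order dependence of $W$ is unrestricted. The next lemma shows that only the correlation matrix matters.

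\begin{lem}\label{lem:tensor}
If $F_k$ is a function of $(W_k,W_k^1,\ldots,W_k^m)$ for each $k$, then $\Var(\sum_kF_k)\le L\sum_k\Var(F_k)$.
\end{lem}

\subsection{Minimax error}

With $X\sim\mathrm{Bin}(m,\pi)$, define
\[
b(g)=\max_{\pi\in I}|\pi\E_\pi g(X)-1|,\qquad s(g)=\max_{\pi\in I}\pi\E_\pi g(X)^2,\qquad
\rho=\inf_g\max\big\{b(g),\sqrt{s(g)/n}\big\}.
\]
For an integer $n$ dividing $K$, let $\mathcal P(n)$ contain all designs with $\pi_k\in I$ and $K/L\ge n$, together with all $Y$ such that $\|Y\|\le1$.

\begin{prop}\label{prop:minimax}
For every $m$, $n$ and $I$,
\[
\rho/63\ \le\ \inf_{\tilde\tau}\sup_{\mathcal P(n)}\big(\E(\tilde\tau-\tau)^2\big)^{1/2}\ \le\ \sqrt2\,\rho ,
\]
where the infimum is over all estimators. The upper bound is attained by an estimator $\hat\tau_g$.
\end{prop}

The best $g$ solves a convex program in $m+1$ variables. The lower bound uses only $n$ known clusters that are assigned independently. Thus, at a given effective sample size, arbitrary unknown dependence is no harder than independence.

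\subsection{A sharp threshold}

For $S\sim\mathrm{Bin}(M,\pi)$, let
\begin{equation}\label{eq:beta}
\beta_M=\min\Big\{\max_{\pi\in I}|\E_\pi\phi(S)|:\ \phi(0)=1,\ \max_{\pi\in I}\E_\pi\phi(S)^2\le1\Big\},\qquad
\kappa=\sup_{M\ge1}\frac{-\log\beta_M}{M}.
\end{equation}
We show in the appendix that $0<\kappa<\infty$ and that the supremum is also the limit as $M\to\infty$.

\begin{prop}\label{prop:threshold}
Fix $I$ and $\epsilon>0$, and let $n\to\infty$.
\begin{enumerate}
\item If $m\ge(1+\epsilon)\log n/(2\kappa)$, there are weights $g$, depending only on $(m,I,\epsilon)$, such that
\begin{equation}\label{eq:good}
b(g)=o(n^{-1/2}),\qquad \max_{\pi\in I}\E_\pi\big(g(X)-1/\pi\big)^2\to0 .
\end{equation}
They satisfy $n\E(\hat\tau_g-\HT)^2\to0$, uniformly over designs with $K/L\ge n$ and $\|Y\|\le1$.
\item If $m\le(1-\epsilon)\log n/(2\kappa)$, there is $c>0$ such that, for all large $n$, every estimator satisfies
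\[
\sup_{\mathcal P(n)}P\big(|\tilde\tau-\tau|\ge n^{-1/2+c}\big)\ge1/3 .
\]
\end{enumerate}
\end{prop}

Applying part 2 to the midpoint of an interval rules out uniformly valid confidence intervals of length $O_p(n^{-1/2})$ at any level above $2/3$. Part 2 also holds within Example~\ref{ex:binary}, by setting the control outcomes to zero in the proof.

Fattorini's weights have $b(g)=e^{-\kappa_0(m+1)}$ with $\kappa_0=-\log(1-\eta)$, so their threshold is $\log n/(2\kappa_0)$. Our next result compares $\kappa$ with $\kappa_0$.

\begin{prop}\label{prop:kappa}
For every $I$,
\[
\max\Big\{\kappa_0,\ \frac{2\sqrt\eta}{\sqrt{1+3\eta}}\log\frac{1+\sqrt\eta}{1-\sqrt\eta}\Big\}\ \le\ \kappa\ \le\ \log\frac{\sqrt{\bar\eta}+\sqrt\eta}{\sqrt{\bar\eta}-\sqrt\eta}.
\]
The upper bound is an equality if $\bar\eta=1$ and $\eta\ge1/3$. If $\bar\eta\ge1-\eta$ and $\eta\le1/6$, then
\[
\frac{4\eta}{\sqrt{1+3\eta}}\le\kappa\le\frac{8\eta(1-\eta)}{1-2\eta}.
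\]
\end{prop}

\section{Standard errors\label{sec:se}}

We now set aside $r$ further auxiliary draws $\tilde W^1,\ldots,\tilde W^r$ for variance estimation, and consider a sequence of populations with $I$ fixed. Taking $r=o(\log n)$ leaves the threshold above unchanged. We treat two cases together.
\begin{itemize}
\item \emph{Known marginals.} Set $m=0$ and $g_k=w_k=1/\pi_k$.
\item \emph{Unknown marginals.} Take $m$ and $g$ as in part 1 of Proposition~\ref{prop:threshold}. Set $g_k=g(X_k)$ and $w_k=\min\{1/\eta,(m+1)/(X_k+1)\}$.
\end{itemize}
In both cases the point estimator is $\hat\tau=K^{-1}\sum_kW_kg_kY_k$. Define the normalized linear statistic
\[
Z(a)=(KL)^{-1/2}\sum_ka_k(W_k-\pi_k),
\]
so that $\E Z(a)^2\le\|a\|^2$ and $\sqrt n(\HT-\tau)=Z(Y/\pi)$.

\begin{asm}\label{asm:basic}
$n\to\infty$, $K^{-1}\sum_kY_k^4=O(1)$, and $\liminf n\Var(\HT)>0$.
\end{asm}
\begin{asm}[Uniform integrability]\label{asm:ui}
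$\lim_{t\to\infty}\limsup_K\sup_{a\in[-1,1]^K}\E\big(Z(a)^2-t\big)_+=0$.
\end{asm}
\begin{asm}[Normality]\label{asm:clt}
The bounded Lipschitz distance between the law of $Z(a)$ and $N(0,\Var Z(a))$ tends to zero, uniformly over $a\in[-1,1]^K$.
\end{asm}

Assumption~\ref{asm:basic} parallels the moment and rate conditions in \citet{KR}. Assumption~\ref{asm:clt} holds, for example, under complete randomization with non-vanishing arms and under Bernoulli assignment with exposures on a bounded-degree network. It implies Assumption~\ref{asm:ui}, which also covers non-normal designs such as rerandomization with a fixed acceptance probability.

\subsection{A placebo standard error}

For each reserved draw, compute
\[
P_\ell=\frac1K\sum_k\tilde W^\ell_k\,W_k\,w_k^2\,Y_k .
\]
With unknown marginals, let $\widehat V_P$ be the sample variance of $P_1,\ldots,P_r$ and let $\nu=r-1$. With known marginals, let $\widehat V_P=r^{-1}\sum_\ell(P_\ell-\hat\tau)^2$ and $\nu=r$. In the latter case, $\E\hat Y_k\hat Y_{k'}=Y_kY_{k'}(1+v_{kk'})$ gives
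\[
\E\widehat V_P=K^{-2}\E\hat Y'V\hat Y=\Var(\HT)+K^{-2}Y'(V\circ V)Y .
\]
The last term is non-negative by the Schur product theorem, whichever pairs are jointly unobservable.

\begin{prop}\label{prop:placebo}
Suppose Assumption~\ref{asm:basic} holds.
\begin{enumerate}
\item Under Assumption~\ref{asm:clt}, for any fixed $r$ with $\nu\ge1$, the interval $\hat\tau\pm t_{\nu,1-\alpha/2}\widehat V_P^{1/2}$ has asymptotic coverage at least $1-\alpha$ and length $O_p(n^{-1/2})$.
\item Under Assumption~\ref{asm:ui}, if $r\to\infty$, then $\widehat V_P=K^{-2}\hat Y'V\hat Y+o_p(1/n)\ge\Var(\HT)-o_p(1/n)$. Hence $\hat\tau\pm(\widehat V_P/\alpha)^{1/2}$ has asymptotic coverage at least $1-\alpha$ without normality.
\end{enumerate}
\end{prop}

\paragraph{Example~\ref{ex:binary} (revisited).} If every unit is known to be treated with probability $1/2$, then $P_\ell-\hat\tau$ is the usual estimate computed from the observed outcomes and the $\ell$th placebo assignment. So $\widehat V_P$ is a Monte Carlo version of the estimator of \citet{CI} with zero imputed effects, and it is unbiased under the sharp null.

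\subsection{Recovering the CC estimator}

The slack $V\circ V$ can be large when some exposures are rare. A researcher who knew the design could choose a different slack matrix $T\succeq0$, with $T_{kk'}=1$ whenever $\pi_{kk'}=0$, and report
\[
\widehat V_T=\frac1{K^2}\sum_{k,k':\,\pi_{kk'}>0}\frac{v_{kk'}+T_{kk'}}{1+v_{kk'}}\,\hat Y_k\hat Y_{k'} ,
\]
whose expectation is $\Var(\HT)+K^{-2}Y'TY$. The CC estimator takes $T_{kk'}=1$ within the $C\ge2$ connected components of the graph $\{\pi_{kk'}=0\}$, and $T_{kk'}=-1/(C-1)$ across them.

\begin{asm}\label{asm:pair}
$T$ is known, $\max_kT_{kk}=O(1)$, and $Y'TY=O(KL)$. For some fixed $\eta'>0$, every $\pi_{kk'}$ is either zero or at least $\eta'$.
\end{asm}

The condition on $Y'TY$ says that the conservativeness of $\widehat V_T$ is of no larger order than the variance, as in \citet{KR}. The components often follow from the exposure mapping. If they do not, then $3\log K/\eta'$ draws reveal the entire graph with probability at least $1-1/K$, by a union bound.

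The idea is to avoid estimating the $v_{kk'}$ one at a time. The entrywise product of $j$ independent centered and reweighted draws has covariance matrix $V^{\circ j}$. Any entrywise polynomial in $V$ can therefore be simulated directly. We approximate $1/(1+v)$ by
\begin{equation}\label{eq:poly}
q(v)=1-v+\eta v^2\sum_{j=0}^{J-1}\big(1-\eta(1+v)\big)^j=:\sum_{j=0}^{J+1}q_jv^j .
\end{equation}
The approximation error carries a factor $v^2$. This is what prevents errors from accumulating over the $K^2$ pairs.

Divide the reserved draws into groups of $2J+4$. Within a group, let
\[
d^j=w\circ(\tilde W^{2j}-\tilde W^{2j-1})/\sqrt2,\qquad x^j=Y\circ W\circ w\circ d^1\circ\cdots\circ d^j,\qquad
Q=\sum_{j=0}^{J+1}q_j(\mathbf 1'x^{j+1})^2+\sum_{j=1}^{J+1}q_j\,x^{j\prime}Tx^j .
\]
Let $\bar Q$ be the average of $Q$ over groups, let $\tilde Y_k=W_kg_kY_k$, and define $\widehat V_J=K^{-2}(\tilde Y'T\tilde Y+\bar Q)$.

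\begin{prop}\label{prop:cc}
Suppose Assumptions~\ref{asm:basic}, \ref{asm:ui} and \ref{asm:pair} hold, and $r\to\infty$ at any rate. There is a constant $C_0$, not depending on $J$, such that for every fixed $J$,
\[
\limsup_K\ n\,\E|\widehat V_J-\widehat V_T|\le C_0(1-\eta\eta')^J .
\]
Hence $\widehat V_J=\widehat V_T+o_p(1/n)$ if $J\to\infty$ slowly enough.
\end{prop}

Together with Proposition~\ref{prop:threshold}, this shows that the endpoints of $\hat\tau\pm z\,(\widehat V_J)_+^{1/2}$ agree with those of the known-design interval up to $o_p(n^{-1/2})$. Every first-order guarantee for the CC interval then transfers to the feasible one. This is so even if $r$ is small enough that many jointly observable pairs never appear together in a reserved draw.

\subsection{The price of unknown dependence}

With $r$ fixed, the Student interval is longer than the known-design interval. We now show that the loss is unavoidable. Consider Example~\ref{ex:binary} with all marginals known to equal $1/2$. Let $\mathcal S$ be the set of sequences of designs and potential outcomes that satisfy Assumptions~\ref{asm:basic} and \ref{asm:clt} and have $L=O(1)$. Let $\mathcal S_0\subset\mathcal S$ contain those in which every unit has effect $2h/\sqrt N$ for some fixed $h$.

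\begin{prop}\label{prop:student}
Fix $r\ge1$. Let $\mathcal C$ be any measurable, possibly randomized, confidence set based on the data and $r$ auxiliary draws. If $\mathcal C$ has asymptotic coverage at least $1-\alpha$ along every sequence in $\mathcal S$, then
\[
\sup_{\mathcal S_0}\ \limsup_N\frac{\E\,\mathrm{length}(\mathcal C)}{\Var(\HT)^{1/2}}\ \ge\ 2\,t_{r,1-\alpha/2}\,\E\sqrt{\chi^2_r/r}.
\]
For the interval in part 1 of Proposition~\ref{prop:placebo}, the ratio converges to the right-hand side along every sequence in $\mathcal S_0$.
\end{prop}

At the 95\% level, the bound exceeds the known-design length by about 11\% when $r=10$ and 5\% when $r=20$. These figures do not depend on the number of units.

\section{Conclusion}

Design-based inference on average effects does not require a known design. Slightly more than $\log n/(2\kappa)$ draws from it suffice to reproduce both the Horvitz--Thompson estimator and its CC standard error, and slightly fewer do not suffice for any root-$n$ procedure. To first order, all of these draws are spent on the marginal probabilities.

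Several limitations remain. We assume a correctly specified exposure mapping and draws that are independent and identically distributed, which excludes drift or serial dependence in a historical record. We have $\kappa$ in closed form only for part of the range of overlap. The coefficients in \eqref{eq:poly} grow quickly with $J$, so Proposition~\ref{prop:cc} is an attainability result, and we have not studied the finite-sample performance of $\widehat V_J$.

\appendix
\section{Proofs}

We use Schur's inequality: if $A,B\succeq0$, then $A\circ B\succeq0$ and $\|A\circ B\|_{op}\le\max_kA_{kk}\,\|B\|_{op}$.

\paragraph{Proof of Lemma~\ref{lem:tensor}}
\begin{proof}
This is a many-variable form of the tensorization argument of \citet{Wit}. Drop the items with $\pi_k=1$, for which $F_k$ is constant. Write $W^0=W$, and for $B\subseteq\{0,\ldots,m\}$ let
\[
e_{k,B}=\prod_{\ell\in B}\frac{W_k^\ell-\pi_k}{\sqrt{\pi_k(1-\pi_k)}} .
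\]
For each $k$ these functions form an orthonormal basis, so $F_k=\sum_Bf_{k,B}e_{k,B}$. Independence across draws gives $\E e_{k,B}e_{k',B'}=1\{B=B'\}R_{kk'}^{|B|}$. Hence $\Var(\sum_kF_k)=\sum_{B\ne\emptyset}f_B'R^{\circ|B|}f_B$. Schur's inequality gives $\|R^{\circ|B|}\|_{op}\le L$, and $\sum_{B\ne\emptyset}f_{k,B}^2=\Var(F_k)$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:minimax}}
\begin{proof}
The bias of $\hat\tau_g$ is at most $b(g)\|Y\|$. By Lemma~\ref{lem:tensor}, its variance is at most $s(g)\|Y\|^2/n$. This gives the upper bound.

For the lower bound, divide the items into $n$ equal clusters. Let the items in a cluster share $W_k$, $\pi_k$ and $Y_k\in\{-1,1\}$, and assign clusters independently. Then $L\le K/n$, and the problem reduces to one with $n$ independent items.

For a signed measure $\sigma$ on $I$, write $p_\sigma(j)=\int\pi P_\pi(X=j)\,d\sigma(\pi)$. Let $\lambda=1/(n\rho)$. By the definition of $\rho$, every $g$ satisfies
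\[
\rho\le b(g)+\lambda s(g)=\max_{\sigma,\mu}\Big\{\sigma(I)-\sum_jp_\sigma(j)g(j)+\lambda\sum_jp_\mu(j)g(j)^2\Big\},
\]
where $|\sigma|(I)\le1$ and $\mu$ is a probability measure on $I$. The expression in braces is convex in $g$. It is affine and continuous in $(\sigma,\mu)$, which ranges over a weak-$*$ compact convex set. By Sion's minimax theorem, some $(\sigma,\mu)$ makes it at least $\rho$ for all $g$. Minimizing over $g$ gives
\[
\sigma(I)-\frac{\chi}{4\lambda}\ge\rho,\qquad\chi:=\sum_j\frac{p_\sigma(j)^2}{p_\mu(j)},
\]
with $0/0=0$. Thus $\sigma(I)\ge\rho$ and $\chi\le4\sigma(I)/(n\rho)$.

Choose a probability measure $\omega$ with $\omega\ge\mu/2$ and $\omega\ge|\sigma|/2$. For $\theta\in[0,1/2]$, let the pairs $(\pi_k,Y_k)$ be i.i.d.\ with $\pi_k\sim\omega$ and $\E[Y_k\mid\pi_k]=\theta\,(d\sigma/d\omega)(\pi_k)$. The statistic $(X_k,W_k,W_kY_k)$ is sufficient for each item. Its law $P_\theta$ gives probability $(p_\omega(j)\pm\theta p_\sigma(j))/2$ to $(j,1,\pm1)$, and does not depend on $\theta$ when $W_k=0$. Therefore $\chi^2(P_\theta\|P_0)\le2\theta^2\chi$.

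Take $\theta=\frac18\sqrt{\rho/\sigma(I)}$. Then $\chi^2(P_\theta\|P_0)\le1/(8n)$, so the total variation distance between the $n$-fold products is at most $\frac12(e^{1/8}-1)^{1/2}<1/5$. The two prior means of $\tau$ differ by $\theta\sigma(I)\ge\rho/8$. Hence, under one of the priors, $P(|\tilde\tau-\E\tau|\ge\rho/16)\ge2/5$. Under either prior, $\Var(\tau)\le1/n$. It follows that the minimax error $\mathcal R$ is at least $\rho/26-n^{-1/2}$, and that
\begin{equation}\label{eq:prob}
\sup_{\mathcal P(n)}P(|\tilde\tau-\tau|\ge\rho/32)\ge\frac25-\frac{1024}{n\rho^2}.
\end{equation}
Finally, take all $\pi_k=\eta$ and independent uniform signs $Y_k$. The expected posterior variance of $\tau$ is $(1-\eta)/n\ge1/(2n)$, so $n^{-1/2}\le\sqrt2\,\mathcal R$. Combining the bounds gives $\mathcal R\ge\rho/(26(1+\sqrt2))\ge\rho/63$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:threshold}}
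\begin{proof}
\emph{Step 1: the constant $\kappa$.} Let $\phi_1,\phi_2$ be functions of independent counts $S_1,S_2$ from $M_1$ and $M_2$ trials, with $\phi_1(0)=\phi_2(0)=1$. Define
\[
\phi(S)=\E[\phi_1(S_1)\phi_2(S_2)\mid S_1+S_2=S],
\]
which does not depend on $\pi$ by sufficiency. Then $\phi(0)=1$, $\E_\pi\phi=\E_\pi\phi_1\E_\pi\phi_2$, and $\E_\pi\phi^2\le\E_\pi\phi_1^2\E_\pi\phi_2^2$. So $\beta_{M_1+M_2}\le\beta_{M_1}\beta_{M_2}$, and Fekete's lemma shows that $-M^{-1}\log\beta_M\to\kappa$.

We call the choice $\phi_2=1\{S_2=0\}$ \emph{padding}. It multiplies the bounds on both $|\E_\pi\phi|$ and $\E_\pi\phi^2$ by $e^{-\kappa_0M_2}$. The same function shows that $\kappa\ge\kappa_0$.

For any $\phi$ with $\phi(0)=1$, $h(\pi)=\E_\pi\phi(S)$ is a polynomial of degree at most $M$ with $h(0)=1$. Let $\mathcal T_M$ be the Chebyshev polynomial and $x_0=(\bar\eta+\eta)/(\bar\eta-\eta)$. Its extremal property gives $\beta_M\ge1/\mathcal T_M(x_0)\ge e^{-M\arccosh x_0}$. Thus
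\begin{equation}\label{eq:cheb}
\kappa_0\le\kappa\le\arccosh x_0=\log\frac{\sqrt{\bar\eta}+\sqrt\eta}{\sqrt{\bar\eta}-\sqrt\eta}.
\end{equation}

\emph{Step 2: from $\phi$ to $g$.} Let $M=m+1$. Every $g$ can be written uniquely as
\[
g(j)=\frac{M}{j+1}\big(1-\phi(j+1)\big),\qquad\phi(0)=1 .
\]
Since $\pi P_\pi(X=j)M/(j+1)=P_\pi(S=j+1)$, we have
\begin{equation}\label{eq:gphi}
\pi\E_\pi g(X)=1-\E_\pi\phi(S),\qquad\pi\E_\pi g(X)^2\ge\E_\pi(1-\phi(S))^2 .
\end{equation}

\emph{Step 3: sufficiency.} Choose $\delta\in(0,1)$ with $(1-\delta)(1+\epsilon)>1$. Let $M_2=\lceil\delta M\rceil$ and $M_1=M-M_2$. Pad a minimizer of \eqref{eq:beta} for $M_1$ with $M_2$ trials, and let $g$ correspond to the resulting $\phi$. Then
\[
b(g)\le\beta_{M_1}=e^{-(\kappa+o(1))(1-\delta)M}=o(n^{-1/2}).
\]
The identity used in Step 2 also gives
\[
\E_\pi\Big(g(X)-\frac M{X+1}\Big)^2\le\frac M\eta\,\E_\pi\phi(S)^2\le\frac M\eta e^{-\kappa_0M_2}\to0 .
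\]
On the event $X+1\ge M\pi/2$, we have $|M/(X+1)-1/\pi|\le2|X+1-M\pi|/(M\eta^2)$. The complement has exponentially small probability, and on it the difference is at most $M+1/\eta$. So
\begin{equation}\label{eq:naive}
\max_{\pi\in I}\E_\pi\big(M/(X+1)-1/\pi\big)^2\to0,
\end{equation}
which proves \eqref{eq:good}. By Lemma~\ref{lem:tensor},
\[
\E(\hat\tau_g-\HT)^2\le\|Y\|^2\Big(b(g)^2+n^{-1}\max_{\pi\in I}\E_\pi(g(X)-1/\pi)^2\Big)=o(1/n).
\]

\emph{Step 4: necessity.} Choose $c_1>0$ with $c_1(1+2\kappa/\kappa_0)<\epsilon/2$, and suppose $\rho<n^{-1/2+c_1}$. By \eqref{eq:gphi}, some $\phi$ has $\phi(0)=1$, $|\E_\pi\phi|\le n^{-1/2+c_1}$ and $\E_\pi\phi^2\le4n^{2c_1}$ on $I$. Padding it with $M_2=\lceil\log(4n^{2c_1})/\kappa_0\rceil$ trials makes it feasible in \eqref{eq:beta}. Therefore
\[
e^{-\kappa(M+M_2)}\le\beta_{M+M_2}\le n^{-1/2+c_1}.
\]
Taking logarithms gives $(\frac12-c_1)\log n\le(\frac{1-\epsilon}2+\frac{2c_1\kappa}{\kappa_0})\log n+O(1)$, which fails for large $n$. So $\rho\ge n^{-1/2+c_1}$ eventually, and \eqref{eq:prob} proves part 2 for any $c\in(0,c_1)$.
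\end{proof}

\paragraph{Proof of Proposition~\ref{prop:kappa}}
\begin{proof}
Two of the bounds are in \eqref{eq:cheb}. Note that $\kappa$ can only decrease as $I$ grows. For complex $z$ and $\pi\in(0,1)$, write
\[
F_\pi(z)=\frac{|z|^2}\pi+\frac{|1-z|^2}{1-\pi}=1+\frac{|z-\pi|^2}{\pi(1-\pi)} .
\]

\emph{Lower bound.} It suffices to take $I=[\eta,1]$. Let
\[
G(z)=\arccosh\frac{|z-\eta|+|1-z|}{1-\eta},\qquad G_0=G(0)=\log\frac{1+\sqrt\eta}{1-\sqrt\eta}.
\]
For $D\le M$, define $h(z)=\mathcal T_D(\frac{1+\eta-2z}{1-\eta})/\mathcal T_D(\frac{1+\eta}{1-\eta})$. Then $h(0)=1$ and $|h(z)|\le2e^{D(G(z)-G_0)}$. In particular, $|h|\le2e^{-DG_0}$ on $I$.

Since $z-\eta=(1-\eta)z-\eta(1-z)$, the triangle and Cauchy--Schwarz inequalities give, for $\pi\in[\eta,1)$,
\[
\cosh G(z)\le|z|+\frac{1+\eta}{1-\eta}|1-z|\le c\,e^t,\qquad c^2=\frac{1+3\eta}{1-\eta},\quad t=\tfrac12\log F_\pi(z)\ge0 .
\]
We have $c\le\cosh G_0$. The derivative of $\arccosh(ce^t)$ on $t\ge0$ is at most $c/\sqrt{c^2-1}=1/\theta$, where $\theta=2\sqrt\eta/\sqrt{1+3\eta}\le1$. Hence $G(z)\le G_0+t/\theta$.

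If $\eta\ge1/3$, this inequality holds with $\theta=1$ instead. Indeed, $G(z)\le\log(2c)+t$, and $2c\le e^{G_0}$ because $4(1+3\eta)(1-\eta)\le16/3\le(1+\sqrt\eta)^4$. In either case, $D=\lfloor\theta M\rfloor$ gives $|h(z)|^2\le4F_\pi(z)^M$.

Write $h(\pi)=\E_\pi\phi(S)$, which determines $\phi$ and gives $\phi(0)=1$. Expanding $\phi(S)$ in the orthonormal product basis of $M$ Bernoulli variables yields
\[
\E_\pi\phi(S)^2=\sum_{j=0}^M\binom Mj^{-1}\big(\pi(1-\pi)\big)^j\Big(\frac{h^{(j)}(\pi)}{j!}\Big)^2 .
\]
Cauchy's estimate on the circle $|z-\pi|^2=u\pi(1-\pi)$ bounds the $j$th term by $4(1+u)^M/(\binom Mju^j)$. The infimum over $u>0$ is at most $4(M+1)$, because $\int_0^1\binom Mjp^j(1-p)^{M-j}dp=1/(M+1)$. So $\E_\pi\phi^2\le4(M+1)^2$ on $I$, including at $\pi=1$ by continuity. Padding with $O(\log M)$ trials makes $\phi$ feasible, and letting $M\to\infty$ gives $\kappa\ge\theta G_0$. This proves the general lower bound and the case of equality. The bound $4\eta/\sqrt{1+3\eta}$ follows from $G_0\ge2\sqrt\eta$.

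\emph{Upper bound for $\eta\le1/6$.} It suffices to take $I=[\eta,1-\eta]$. Let $\phi$ attain $\beta_M$, and let $h$ be its polynomial. By Cauchy--Schwarz, $|h(z)|^2\le F_\pi(z)^M$ for all complex $z$ and all $\pi\in I$.

The map $z(u)=\frac12-(1-2\eta)(u+u^{-1})/4$ sends $|u|=1$ onto $I$, and sends some $u_0>1$ to $0$. It sends $|u|=u_0^2$ onto the ellipse
\[
|z-\eta|+|z-1+\eta|=1-2\eta+2\Delta,\qquad\Delta=\frac{4\eta(1-\eta)}{1-2\eta}.
\]
On this ellipse both focal distances are at least $\Delta\ge4\eta$. So $|z|\ge3\eta$, $|1-z|\ge3\eta$, and $|z|+|1-z|\le1+2\Delta\le3$. Thus $\pi=|z|/(|z|+|1-z|)$ lies in $I$, and for this choice $F_\pi(z)=(|z|+|1-z|)^2$. Hence $|h|\le(1+2\Delta)^M$ on the ellipse. Hadamard's three-circles theorem gives $1=|h(0)|^2\le\beta_M(1+2\Delta)^M$, so $\kappa\le2\Delta$.
\end{proof}

\paragraph{Preliminaries for Section~\ref{sec:se}}
Let $Z^\ell(a)$ be $Z(a)$ computed from $\tilde W^\ell$. We use three facts.

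First, $0\le w_k\le1/\eta$, and $\max_k\E(w_k-1/\pi_k)^2\to0$ by \eqref{eq:naive}. Second, Assumptions~\ref{asm:ui} and \ref{asm:clt} each extend uniformly to vectors with $K^{-1}\sum_ka_k^4\le C_1$, since clipping $a$ at $\pm B$ changes $Z(a)$ by at most $\sqrt{C_1}/B$ in $L^2$. Third, Assumption~\ref{asm:clt} implies Assumption~\ref{asm:ui}. Along any subsequence on which $\Var Z(a)$ converges, $Z(a)$ converges both in law and in second moment, so its square is uniformly integrable.

\paragraph{Proof of Proposition~\ref{prop:placebo}}
\begin{proof}
By Proposition~\ref{prop:threshold}, $\sqrt n(\hat\tau-\tau)=Z(Y/\pi)+o_p(1)$. Let $a_k=W_kw_k^2Y_k$ and $a^\circ_k=W_kY_k/\pi_k^2$. Then $\E\|a-a^\circ\|^2\to0$. Since $a$ is independent of the reserved draws,
\[
\sqrt n\Big(P_\ell-K^{-1}\sum_ka_k\pi_k\Big)=Z^\ell(a)=Z^\ell(a^\circ)+o_{L^2}(1).
\]
The centering does not depend on $\ell$, and it equals $\hat\tau$ when the marginals are known. Define
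\[
\sigma_0^2=\Var Z(Y/\pi)=\frac{Y'VY}{KL},\qquad\sigma_1^2=\Var(Z^\ell(a^\circ)\mid W)=\frac{\hat Y'V\hat Y}{KL}.
\]
Both are bounded by a non-random constant.

We claim that $\sigma_1^2\ge\sigma_0^2-o_p(1)$. Let $u=VY/L$, so that $\|u\|\le\|Y\|/\eta$. Since $V\succeq0$,
\[
\sigma_1^2-\sigma_0^2\ge\frac2K\sum_ku_k(\hat Y_k-Y_k).
\]
The terms with $|Y_k|\le B$ contribute mean zero and variance $O(B^2/n)$, by Lemma~\ref{lem:tensor}. The other terms contribute $O(1/B)$ in $L^1$, by Cauchy--Schwarz and the fourth moment bound. Letting $n\to\infty$ and then $B\to\infty$ proves the claim.

For part 1, pass to a subsequence on which $\sigma_0\to\sigma>0$ and $(Z(Y/\pi),\sigma_1)$ converges in law to some $(\sigma G_0,\varsigma)$. Then $G_0\sim N(0,1)$ and $\varsigma\ge\sigma$ almost surely. Applying Assumption~\ref{asm:clt} conditionally on $W$, the $Z^\ell(a^\circ)$ converge jointly with this pair to $\varsigma G_\ell$. Here $G_1,\ldots,G_r$ are i.i.d.\ $N(0,1)$ and independent of $(G_0,\varsigma)$. Thus $(\hat\tau-\tau)/\widehat V_P^{1/2}$ converges in law to $(\sigma/\varsigma)\,G_0/\sqrt{\chi_\nu^2/\nu}$, with $\chi^2_\nu$ independent of $G_0$. This is at most a $t_\nu$ variable in absolute value, and $n\widehat V_P=O_p(1)$. Part 1 follows.

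For part 2, the $Z^\ell(a^\circ)$ are i.i.d.\ given $W$, with uniformly integrable squares. The weak law of large numbers gives $n\widehat V_P=\sigma_1^2+o_p(1)$. The claim, the lower bound on $\sigma_0$, and Chebyshev's inequality complete the proof.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:cc}}
\begin{proof}
\emph{Step 1: polynomial approximation.} If $\pi_{kk'}>0$, then $v=v_{kk'}$ satisfies $\eta'\le1+v\le1/\eta$. Summing the geometric series in \eqref{eq:poly},
\[
0\le\frac1{1+v}-q(v)=\frac{v^2\big(1-\eta(1+v)\big)^J}{1+v}\le\frac{v^2(1-\eta\eta')^J}{\eta'} .
\]
If $\pi_{kk'}=0$, then $\hat Y_k\hat Y_{k'}=0$ almost surely. Let $H=\sum_{k,k'}(v_{kk'}+T_{kk'})q(v_{kk'})\hat Y_k\hat Y_{k'}$. The entries of $V+T$ are bounded, $\|V\circ V\|_{op}\le L/\eta^2$ by Schur's inequality, and $\sum_k\hat Y_k^2=O(K)$. Therefore
\[
|K^2\widehat V_T-H|\le C_0(1-\eta\eta')^JKL,
\]
with $C_0$ not depending on $J$. Since $K^2/n=KL$, it remains to show that $\E|\tilde Y'T\tilde Y+\bar Q-H|=o(KL)$ for fixed $J$.

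Let $Q^\circ$ be $Q$ computed with $w_k=1/\pi_k$. With these weights, $\E[x^jx^{j\prime}\mid W]=(\hat Y\hat Y')\circ V^{\circ j}$. As $q_0=1$, it follows that $H=\hat Y'T\hat Y+\E[Q^\circ\mid W]$.

\emph{Step 2: the simulated terms.} Each term of $Q$ is a multiple of $x^{j\prime}Ax^j$, with $j\ge1$ and $A\in\{\mathbf 1\mathbf 1',T\}$. Write $x^j=a\circ(\tilde W^{2j}-\tilde W^{2j-1})$. The vector $a$ is independent of these two draws and satisfies $|a_k|\le C_J|Y_k|$ for a constant $C_J$. With an independent $\gamma\sim N(0,A)$,
\begin{equation}\label{eq:rep}
\frac{x^{j\prime}Ax^j}{KL}=\E_\gamma\big(Z^{2j}(a\circ\gamma)-Z^{2j-1}(a\circ\gamma)\big)^2 .
\end{equation}
Replacing $w_k$ by $1/\pi_k$ changes $a$ to a vector $a^\circ$ with $\E\|a-a^\circ\|^2\to0$. Since $A$ has bounded diagonal and $\E Z(c)^2\le\|c\|^2$ for every $c$, Cauchy--Schwarz shows that \eqref{eq:rep} changes by $o(1)$ in $L^1$. So $\E|Q-Q^\circ|=o(KL)$.

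Next, clip $a^\circ\circ\gamma$ at $\pm B$. The expression \eqref{eq:rep} is at most twice its value at the clipped vector plus twice its value at the remainder. The first part is uniformly integrable, by Assumption~\ref{asm:ui} and Jensen's inequality. The second has mean $O(B^{-2})$, by the fourth moment bound. Both statements hold conditionally on $W$, uniformly in $W$. Thus $Q^\circ/(KL)$ is uniformly integrable given $W$. The groups are conditionally i.i.d.\ and their number diverges, so $\E|\bar Q-\E[Q^\circ\mid W]|=o(KL)$.

\emph{Step 3: the remaining term.} Let $\Delta=\tilde Y-\hat Y$. Applying Lemma~\ref{lem:tensor} to $\gamma'\Delta$ for each value of $\gamma\sim N(0,T)$,
\[
\E\Delta'T\Delta\le\max_kT_{kk}\Big[\Big(\sum_k|\E\Delta_k|\Big)^2+L\sum_k\E\Delta_k^2\Big]=o(K^2/n)+o(KL)=o(KL),
\]
by \eqref{eq:good}. In the same way, $\E\hat Y'T\hat Y\le Y'TY+O(KL)=O(KL)$. Cauchy--Schwarz now gives $\E|\tilde Y'T\tilde Y-\hat Y'T\hat Y|=o(KL)$. The last statement of the proposition follows by a diagonal argument.
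\end{proof}

\paragraph{Proof of Proposition~\ref{prop:student}}
\begin{proof}
Let $\zeta^0\in\{-1,1\}^N$ code the actual treatments and $\zeta^1,\ldots,\zeta^r$ the auxiliary ones. In $\mathcal S_0$ the observed outcome vector is $y=a+h\zeta^0/\sqrt N$, where $a_i=(Y_i(1)+Y_i(0))/2$. Then
\[
\HT-\tau=2a'\zeta^0/N,\qquad P_\ell-\hat\tau=2y'\zeta^\ell/N=2a'\zeta^\ell/N+O_{L^2}(1/N).
\]
After division by $\Var(\HT)^{1/2}$, the $P_\ell-\hat\tau$ are asymptotically i.i.d.\ $N(0,1)$ with bounded second moments. This proves attainment.

For the lower bound, rescale $\mathcal C$ to be a confidence set for $h$. Let $\Lambda$ be the supremum in the proposition, which we may assume is finite.

\emph{Step 1: a family of designs.} Call $a\in\mathbb R^N$ typical if $|N^{-1}\sum_ia_i^2-1|\le N^{-1/4}$ and $N^{-1}\sum_ia_i^4\le4$. Fix $\theta\ge0$ and let $\sigma^2=1+\theta^2$. Draw $G\sim N(0,1)$ and, given $G$, draw the $\zeta_i$ independently with means $\mu_i=\tanh(\theta Ga_i/\sqrt N)$. All marginals are $1/2$ by symmetry. For typical $a$, $\|\Cov\zeta\|_{op}\le1+\E|\mu|^2\le1+2\theta^2$.

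Let $c$ have bounded average fourth power. Since $|\tanh x-x|\le x^2$, we have $c'\mu/\sqrt N=\theta Gc'a/N+o_{L^2}(1)$. Given $G$, Lyapunov's theorem applies to $c'(\zeta-\mu)/\sqrt N$, whose variance is $|c|^2/N+o(1)$. So Assumption~\ref{asm:clt} holds, and $\Var(a'\zeta)/N\to\sigma^2$. Thus, for fixed $(h,\theta)$, every sequence of typical vectors gives an element of $\mathcal S_0$. Applying the hypotheses to the worst such sequence shows that, uniformly over typical $a$, the coverage is at least $1-\alpha-o(1)$ and the expected length is at most $\Lambda\sigma+o(1)$.

\emph{Step 2: the limit experiment.} Now draw $a\sim N(0,I_N)$, which is typical with probability tending to one. Let $\mathbb P$ be the joint law of $a$, the $\zeta^\ell$, and their latent variables $\mathbf G=(G_0,\ldots,G_r)$. Let $U$ be the matrix with columns $\zeta^\ell/\sqrt N$. Let $\mathbb Q$ be the law under which the $\zeta^\ell$ are independent and uniform, $\mathbf G$ is an independent standard normal vector, and $a\sim N(\theta U\mathbf G,I_N)$ given these. Then
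\[
\log\frac{d\mathbb P}{d\mathbb Q}=\frac{\theta^2}2|U\mathbf G|^2-\sum_{\ell,i}\log\cosh\frac{\theta G_\ell a_i}{\sqrt N}.
\]
Under $\mathbb Q$, $U'U\to I_{r+1}$ in probability, and each of the two terms equals $\theta^2|\mathbf G|^2/2+o_p(1)$. Hence the total variation distance between $\mathbb P$ and $\mathbb Q$ tends to zero.

Under $\mathbb Q$ and given $U$, the coefficient vector $x$ from regressing $y$ on $U$ is $N(he_0,(U'U)^{-1}+\theta^2I)$, where $e_0$ is the first basis vector. It is independent of the residual, whose law does not involve $(h,\theta)$. So, up to $o(1)$ in total variation, the data consist of $x\sim N(he_0,\sigma^2I_{r+1})$ and independent noise whose law is free of $(h,\sigma)$.

Let $\psi_N(x,h)$ be the probability, over this noise, that $h\in\mathcal C$. Let $\psi$ be a weak-$*$ limit point of $\psi_N$ in $L^\infty$, and let $\varphi_\sigma$ denote the centered normal density with covariance $\sigma^2I$. Step 1 and Fatou's lemma give, for all $\sigma\ge1$, $H>0$ and $h_0$,
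\[
\frac1{2H}\int_{-H}^H\!\int\psi(x,h)\varphi_\sigma(x-he_0)\,dx\,dh\ge1-\alpha,\qquad
\int_{-H}^H\!\int\psi(x,h)\varphi_\sigma(x-h_0e_0)\,dx\,dh\le\Lambda\sigma .
\]
The second bound uses that the length of $\mathcal C\cap[-H,H]$ is bounded.

\emph{Step 3: averaging.} We follow the Hunt--Stein argument \citep[Chapter 8]{LR}. For $(u,z)\in\mathbb R\times\mathbb R^r$, let $\psi^H(u,z)=(2H)^{-1}\int_{-H}^H\psi((u+h,z),h)\,dh$. Averaging the second bound over $|h_0|\le H+\sqrt H$ gives
\[
\frac{H}{H+\sqrt H}\,P\big(\sigma|G|\le\sqrt H/2\big)\iint_{|u|\le\sqrt H/2}\psi^H(u,z)\varphi_\sigma(z)\,du\,dz\le\Lambda\sigma .
\]
Let $\bar\psi$ be a weak-$*$ limit point of $\psi^H$ as $H\to\infty$. For each $\sigma\ge1$, the function $f(u,z)=\bar\psi(\sigma u,\sigma z)$ then satisfies
\begin{equation}\label{eq:two}
\iint f(u,z)\varphi_1(u)\varphi_1(z)\,du\,dz\ge1-\alpha,\qquad\iint f(u,z)\varphi_1(z)\,du\,dz\le\Lambda .
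\end{equation}
Average these functions over $\log\sigma\in[0,A]$ and take a weak-$*$ limit point $f$ as $A\to\infty$. It satisfies \eqref{eq:two}. A fixed dilation changes the average by $O(1/A)$, so $f$ is almost everywhere invariant under each dilation. By Fubini's theorem, $f$ agrees almost everywhere with a function of $t=\sqrt r\,u/|z|$ and $z/|z|$.

Let $\bar f(t)\in[0,1]$ be its average over $z/|z|$, and let $p_r$ be the Student density with $r$ degrees of freedom. Then \eqref{eq:two} becomes
\[
\int\bar f(t)p_r(t)\,dt\ge1-\alpha,\qquad\E\sqrt{\chi^2_r/r}\int\bar f(t)\,dt\le\Lambda .
\]
Since $p_r$ is symmetric and unimodal, the first inequality forces $\int\bar f(t)\,dt\ge2t_{r,1-\alpha/2}$. The second then gives the result.
\end{proof}

\end{document}
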